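# A short proof of the sharp Hardy and Hardy–Sobolev inequalities with a boundary singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbatis, Filippas and Tertikas proved that Hardy's inequality with the pole on the boundary holds with the constant $n^2/4$ when the domain has a large exterior ball at the pole. They also showed that it admits sharp iterated-logarithmic and Sobolev remainders. We derive all these statements from one short argument, with explicit constants, and prove the sharpness assertions with one family of test functions. The boundary is never flattened, and no interior Hardy–Sobolev inequality is used. The only inequality quoted is Sobolev's inequality in $\mathbb R^n$.

## 1. Statement and previous work

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $0\in\partial\Omega$, disjoint from the ball $B_\rho(-\rho e_n)$. Put $D=\sup_\Omega|x|$.

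For $0<\tau\le1$ let $X_1(\tau)=(1-\log\tau)^{-1}$ and $X_{k+1}=X_1\circ X_k$. These functions are increasing, and $0<X_1\le X_2\le\dots\le1$. As in [BFT], $\kappa>1$ is defined by
$$\sum_{i\ge1}(X_1\cdots X_i)(1/\kappa)=\tfrac14 .$$
Given $R\ge D$, we evaluate every $X_i$ at $|x|/R$ and write
$$Y_k=X_1\cdots X_k,\qquad \eta_k=\sum_{i=1}^kY_i,\qquad W_k=\frac14\sum_{i=1}^kY_i^2,$$
with $Y_0=1$ and $\eta_0=W_0=0$. Define
$$Q_k[u]=\int_\Omega|\nabla u|^2dx-\int_\Omega\Big(\frac{n^2}4+W_k\Big)\frac{u^2}{|x|^2}\,dx .$$
For $n\ge3$ put
$$p=\frac{2n}{n-2},\qquad q=1+\frac p2=\frac{2n-2}{n-2},$$
and let $S_n$ be the best constant in Sobolev's inequality $\|\nabla U\|_2^2\ge S_n\|U\|_p^2$, $U\in C_c^\infty(\mathbb R^n)$.

**Theorem.** *Let either $m=0$ and $R\ge D$, or $m\ge1$ and $R\ge\kappa D$. Put*
$$\lambda=0\ \text{ if }\rho\ge8n^2D,\qquad \lambda=2n^4/\rho^2\ \text{ otherwise.}$$

**(a)** *For all $u\in C_c^\infty(\Omega)$ we have $Q_m[u]+\lambda\|u\|_2^2\ge0$.*

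**(b)** *If $n\ge3$, then for all $u\in C_c^\infty(\Omega)$,*
$$Q_m[u]+\lambda\|u\|_2^2\ \ge\ \frac12\,n^{-\frac{2(n-1)}n}S_n\Big(\int_\Omega Y_{m+1}^{\,q}|u|^p\,dx\Big)^{2/p}.$$

**(c)** *Suppose that $\Omega$ also contains a ball with $0$ on its boundary. Then*
$$\inf_{0\ne u\in C_c^\infty(\Omega)}\frac{Q_m[u]+\lambda\|u\|_2^2}{\int_\Omega Y_m^2\,u^2|x|^{-2}dx}=0 .$$
*Moreover, for $n\ge 3$, inequality* (b) *fails with every positive constant if $Y_{m+1}^{\,q}$ is multiplied by a function $K\ge0$ with $K(x)\to\infty$ as $x\to0$.*

This contains the main results, Theorems 1–4, of [BFT]. Their hypothesis is $\rho\ge D/\sigma_n$ for some $\sigma_n>0$ depending only on $n$, and here $\sigma_n=1/(8n^2)$.

- Their Theorem 1, Hardy's inequality with the sharp constant $n^2/4$, is (a) and (c) with $m=0$.
- Their Theorem 2, the Hardy–Sobolev inequality, is (b) with $m=0$ and $R=3D$.
- Their Theorem 3, with the infinite series of logarithmic terms, follows from (a) with $R=3\kappa D$ by letting $m\to\infty$. Each coefficient $1/4$ is sharp by (c), since $Q_{m-1}[u]=Q_m[u]+\frac14\int Y_m^2u^2|x|^{-2}dx$.
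- Their Theorem 4, with $m$ logarithmic terms and a Sobolev constant independent of $m$, is (b) with $R=3\kappa D$.

The exponent $q$ of each $X_i$ in their Theorems 2 and 4 is sharp by (c) with $K=X_i^{-\varepsilon}$. The case $\lambda>0$ gives their versions for a small exterior ball (Theorems 9, 12 and 13). We do not treat their separate results on annuli and maximal potentials.

### Previous work

For an interior pole, the logarithmic series and the weighted Sobolev remainder are due to Filippas and Tertikas [FT]. Adimurthi, Filippas and Tertikas [AFT] found the best Sobolev constant in that case. For Hardy's inequality on cones, see [N, FM].

For a curved boundary, Fall [F] proved the local inequality with constant $n^2/4$ and one logarithmic remainder, using supersolutions in Fermi coordinates. The full result is due to [BFT], whose proof has four stages:

1. An eigenfunction expansion on the hemisphere, its spectral gap, and the interior Hardy–Sobolev inequality give the result on a half ball.
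2. This is averaged with a second half-ball inequality that has a remainder $|x|^{-3/2}$.
3. A conformal map carries the result to the exterior of a ball, where the distorted weights are compared with the desired ones.
4. Sharpness of the remainders is reduced, by another conformal map, to the sharpness theorems of [FT].

Small exterior balls need a further cut-off argument. Barbatis and Tertikas [BT], again treating the half ball first, later obtained explicit Sobolev constants for $m=0$ when $\rho/D$ and $R/D$ are large enough. One of their constants is twice the constant in (b). We make no claim that ours is optimal.

### What is new

The contribution is the proof, which works directly on $\Omega$ and rests on two observations.

First, the sphere $|x|=r$ meets $\Omega$ inside a cap slightly larger than a hemisphere. Curvature therefore costs only $O(r/\rho)$ in the Poincaré inequality on that sphere, and completing a square in the radial variable absorbs this loss. No conformal map, boundary coordinates or cut-off is needed.

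Second, the remaining angular energy is nonnegative on each sphere, so it may be multiplied by any radial factor in $[0,1]$. With the right factor, (b) becomes the ordinary Sobolev inequality. No eigenfunction expansion, spectral gap or interior theorem is needed.

Several of the individual devices are known. Cylindrical variables are standard for cones [FM], and Poincaré inequalities on spherical slices are used for a different Hardy inequality in [ByT]. The cap estimate uses Barta's method [B]. Identity (5) below, and the idea of adding a power of $|x|$ to the associated vector field, appear in [BFT, §2.1]. The idea of reaching Sobolev's inequality by changing the radial variable comes from [AFT].

## 2. Proof of the inequalities

Let $u\in C_c^\infty(\Omega)$. Write $x=r\omega$ with $\omega\in S=S^{n-1}$, and set
$$t=\log(R/r),\qquad v(t,\omega)=r^{(n-2)/2}u(r\omega).$$
Then $v\in C_c^\infty((0,\infty)\times S)$. Double integrals are taken with respect to $dt\,d\omega$ unless indicated otherwise. Polar coordinates give
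$$\int|\nabla u|^2dx=\iint\Big(v_t^2+|\nabla_\omega v|^2+\frac{(n-2)^2}4v^2\Big),\tag{1}$$
as well as $u^2|x|^{-2}dx=v^2\,dt\,d\omega$ and $|u|^pdx=|v|^p\,dt\,d\omega$. Since $\frac{n^2}4-\frac{(n-2)^2}4=n-1$,
$$Q_k[u]=E_k+\iint\big(|\nabla_\omega v|^2-(n-1)v^2\big),\qquad E_k:=\iint(v_t^2-W_kv^2).\tag{2}$$

### Step 1. The angular part

**Lemma.** *If $a>0$ and $f\in C^\infty(S)$ has compact support in $\{\omega_n>-a\}$, then*
$$\int_S|\nabla_\omega f|^2\ge(n-1-n^2a)\int_Sf^2 .$$

*Proof.* We may assume $n-1-n^2a>0$, so that $na<1$. Put
$$z=\omega_n,\qquad y=z+a,\qquad \varphi=y-\tfrac12na\,y^2 .$$
On the cap we have $0<y<2$, hence $0<\varphi\le y$. From $-\Delta_Sz=(n-1)z$ and $|\nabla_\omega z|^2=1-z^2$ we get
$$\begin{aligned}-\Delta_S\varphi&=(n-1)z(1-nay)+na(1-z^2)\\&=(n-1-n^2az+na^2)\,y+a(1-na^2)\ \ge\ (n-1-n^2a)\,\varphi .\end{aligned}$$
Now use $\int_S\big(|\nabla_\omega f|^2+\frac{\Delta_S\varphi}{\varphi}f^2\big)=\int_S\varphi^2|\nabla_\omega(f/\varphi)|^2\ge0$. ∎

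Points of $\Omega$ satisfy $|x+\rho e_n|>\rho$, that is, $\omega_n>-r/(2\rho)$. Put $b=2n^2r/\rho$. The lemma with $a=r/(2\rho)$ gives, for every $t$,
$$A(t):=\int_S\Big(|\nabla_\omega v|^2-\Big(n-1-\frac b4\Big)v^2\Big)d\omega\ \ge\ 0.\tag{3}$$
This is the only use of the exterior ball.

### Step 2. The radial part

For any smooth $g=g(t)$, integration by parts gives
$$\iint(v_t-gv)^2=\iint\big(v_t^2+(g'+g^2)v^2\big).\tag{4}$$
As functions of $t$, we have $X_1=1/(1+t)$ and $X_{k+1}=1/(1-\log X_k)$. By induction $X_k'=-Y_kX_k$, and so $Y_k'=-\eta_kY_k$. Hence
$$-2\eta_k'=2\sum_{i\le k}Y_i\eta_i=\eta_k^2+4W_k.\tag{5}$$
Thus $g=\eta_k/2$ satisfies $g'+g^2=-W_k$, and (4) yields, for every $k\ge0$,
$$E_k=\iint\Big(v_t-\frac{\eta_k}2v\Big)^2=\iint Y_k^{-1}\big(\partial_t(Y_k^{1/2}v)\big)^2\ \ge\ 0.\tag{6}$$

Next take $g=\eta_m/2+b$ in (4). We have $b'=-b$, and the hypothesis on $R$ gives $\eta_m\le\frac14$ on $\Omega$. Therefore
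$$E_m\ge\iint\big((1-\eta_m)b-b^2\big)v^2\ge\iint\Big(\frac34b-b^2\Big)v^2.\tag{7}$$
By (2) and (3), $Q_m[u]=E_m+\int A\,dt-\frac14\iint bv^2$. Applying (7) to half of $E_m$ gives
$$Q_m[u]\ge\frac12E_m+\int A\,dt+\iint\Big(\frac b8-\frac{b^2}2\Big)v^2 .$$
If $\rho\ge8n^2D$, then $b\le\frac14$ on $\Omega$ and the last integral is nonnegative. In any case it is at least $-\frac12\iint b^2v^2=-2n^4\rho^{-2}\|u\|_2^2$. Hence, by (3) and (6),
$$Q_m[u]+\lambda\|u\|_2^2\ \ge\ \frac12\Big(E_m+\int A\,dt\Big)\ \ge\ 0.\tag{8}$$
This proves (a).

### Step 3. The Sobolev term

Let $n\ge3$ and $Y=Y_{m+1}$. Introduce a new function and a new radial variable by
$$w=Y^{1/2}v,\qquad ds=\frac Yn\,dt .$$
By (6) with $k=m+1$,
$$E_m=E_{m+1}+\frac14\iint Y^2v^2=\frac1n\iint\Big(w_s^2+\frac{n^2}4w^2\Big)ds\,d\omega .$$
Since $A\ge0$, $Y/n\le1$ and $b\ge0$,
$$\int A\,dt\ \ge\ \int\frac{Y^2}{n^2}A\,dt\ \ge\ \frac1n\iint\big(|\nabla_\omega w|^2-(n-1)w^2\big)\,ds\,d\omega .$$
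Adding these,
$$E_m+\int A\,dt\ \ge\ \frac1n\iint\Big(w_s^2+|\nabla_\omega w|^2+\frac{(n-2)^2}4w^2\Big)ds\,d\omega .$$
By (1), the last integral is the Dirichlet integral of the function $U\in C_c^\infty(\mathbb R^n\setminus\{0\})$ defined by $U(e^{-s}\omega)=e^{(n-2)s/2}w(s,\omega)$. Moreover,
$$\int_{\mathbb R^n}|U|^p=\iint|w|^p\,ds\,d\omega=\frac1n\iint Y^{1+p/2}|v|^p\,dt\,d\omega=\frac1n\int_\Omega Y^q|u|^p\,dx .$$
Sobolev's inequality for $U$ therefore gives
$$E_m+\int A\,dt\ \ge\ n^{-1-2/p}S_n\Big(\int_\Omega Y^q|u|^p\,dx\Big)^{2/p}.$$
Since $1+2/p=2(n-1)/n$, this and (8) prove (b). ∎

## 3. Proof of sharpness

The following construction does not use the exterior ball. After a rotation we may therefore take the interior ball to be
$$B_\delta(\delta e_n)=\{r\omega:\ \omega_n>a\},\qquad a=a(t)=\frac r{2\delta}.$$

Fix $k\ge0$ and $0\ne\chi\in C_c^\infty(0,\infty)$. Let $\sigma(t)=\int_0^tY_k$. This equals $t$ if $k=0$ and $-\log X_k$ if $k\ge1$, so $\sigma(t)\to\infty$ as $t\to\infty$. For large $L$, let $u_L$ correspond to
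$$v_L=f(t)\,h_{a(t)}(\omega),\qquad f=Y_k^{-1/2}\chi(\sigma-L),\qquad h_a=(\omega_n-a)_+ .$$
The supports of the $u_L$ shrink to $0$ as $L\to\infty$. With $c_j=\int_Sh_0^{\,j}>0$, we claim that
$$\int Y_k^2\frac{u_L^2}{|x|^2}dx\to c_2\int\chi^2,\qquad \int Y_k^q|u_L|^pdx\to c_p\int|\chi|^p\quad(n\ge3),\tag{9}$$
$$Q_k[u_L]\to c_2\int\chi'^2,\qquad \|u_L\|_2\to0.\tag{10}$$

The limits (9) follow from $d\sigma=Y_k\,dt$, $q=1+p/2$ and $|h_a-h_0|\le a$.

For (10), test the equation $-\Delta_S\omega_n=(n-1)\omega_n$ against $h_a$. This gives
$$\int_S\big(|\nabla_\omega h_a|^2-(n-1)h_a^2\big)=(n-1)\,a\int_Sh_a=O(a).$$
Also $|\partial_th_a|\le a$ and $W_k\le k/4$. Hence (2) gives
$$Q_k[u_L]=c_2\int(f'^2-W_kf^2)\,dt+O\Big(\int a\,(f^2+f'^2)\,dt\Big),$$
with constants independent of $L$. By the one-variable form of (6), the first term equals $c_2\int\chi'^2$. Since $f'=\frac12\eta_kf+Y_k^{1/2}\chi'(\sigma-L)$, with $\eta_k\le k$ and $Y_k\le1$, the error is at most
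$$C\int aY_k^{-2}\,(\chi^2+\chi'^2)(\sigma-L)\,d\sigma .$$
This tends to $0$, because $a=O(e^{-t})$ while $Y_k\ge X_1^k=(1+t)^{-k}$. The same bound controls $\|u_L\|_2^2=\iint r^2v_L^2$. This proves (10).

Each $u_L$ is Lipschitz and vanishes outside the intersection of $B_\delta(\delta e_n)$ with a small annulus centred at $0$. It is therefore an $H^1$ limit of smooth functions compactly supported in that intersection, where all the integrals above are $H^1$-continuous. So (9) and (10) also hold for a family in $C_c^\infty(\Omega)$ with supports shrinking to $0$, which we again call $u_L$.

Take $k=m$. The infimum in (c) is nonnegative by (a), and it is at most $\int\chi'^2/\int\chi^2$ by (9) and (10). Dilating $\chi$ makes this ratio arbitrarily small, so the infimum is $0$.

Finally take $k=m+1$ and keep $\chi$ fixed. Then
$$Q_m[u_L]+\lambda\|u_L\|_2^2\to c_2\int\big(\chi'^2+\tfrac14\chi^2\big)<\infty .$$
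On the other hand, $\int KY_{m+1}^q|u_L|^pdx\to\infty$ by (9), since the supports shrink to $0$. This proves (c). ∎

## 4. Two consequences of the method

**Cones.** Let $n\ge3$, and let $\Sigma\subset S$ be any domain, with first Dirichlet eigenvalue $\mu$. Put
$$\mathcal C=\{r\omega:0<r<1,\ \omega\in\Sigma\},\qquad R=1,\qquad N=\sqrt{(n-2)^2+4\mu}\ \ge1 .$$
Now $A(t)=\int_S(|\nabla_\omega v|^2-\mu v^2)\,d\omega$ is nonnegative by the definition of $\mu$, and there is no loss to absorb. Run Step 3 with $ds=Y\,dt/N$ and the factor $Y^2/N^2$. Since $N^2/4-\mu=(n-2)^2/4$, we obtain, for all $m\ge0$ and $u\in C_c^\infty(\mathcal C)$,
$$\int_{\mathcal C}|\nabla u|^2-\int_{\mathcal C}\Big(\frac{N^2}4+W_m\Big)\frac{u^2}{|x|^2}\ \ge\ N^{-\frac{2(n-1)}n}S_n\Big(\int_{\mathcal C}Y_{m+1}^q|u|^p\Big)^{2/p}.$$

Section 3 applies, with no error terms, when $h_a$ is replaced by the positive $L^2$-normalized first eigenfunction of $\Sigma$. So the Hardy coefficients and the exponent $q$ are sharp. Here $c_2=1$, and $c_p^{2/p}\ge|\Sigma|^{-2/n}$ by Hölder's inequality. Taking $k=m+1$ and one fixed $\chi$ shows that the best Sobolev constant is at most $C_n|\Sigma|^{2/n}$. This recovers Theorems 5 and 6 of [BFT], with an explicit constant and no regularity assumption on $\Sigma$.

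**Boundaries of class $C^{1,\alpha}$.** Let $0<\alpha\le1$ and $M>0$, and replace the exterior ball condition by
$$\Omega\subset\{x_n>-M|x|^{1+\alpha}\}.$$
Assume that $16n^2MD^\alpha\le\alpha^2$, and that $R\ge D$ is so large that $\eta_m\le\alpha/4$ on $\Omega$. Then (a) and (b) hold with $\lambda=0$.

To see this, use the lemma with $a=Mr^\alpha$ and put $b=4n^2a/\alpha$, so that $b'=-\alpha b$. The loss $b/4$ in (3) becomes $\alpha b/4$, and (7) becomes $E_m\ge\iint(\frac34\alpha b-b^2)v^2$. The leftover term $\iint(\frac18\alpha b-\frac12b^2)v^2$ is nonnegative because $b\le\alpha/4$ on $\Omega$. Thus (8) holds with $\lambda=0$, and Step 3 is unchanged.
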